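\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Sharp $L^p$ Convergence Guarantees for Mat\'ern Gaussian Process Means\\ With Misspecified Smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Error bounds for Gaussian process means on a bounded domain usually measure the target in a Sobolev space based on $L^2$. They lose $d/2$ orders of convergence when the target is H\"older continuous and the error is measured uniformly. In this paper we determine when this loss can be removed. For Mat\'ern kernels of any real order, we extend the misspecified-smoothness bound of Wynne, Briol and Girolami to targets in $L^p$ Sobolev spaces, $1\le p\le\infty$. For quasi-uniform points the optimal rate holds on every $C^1$ domain, and it holds on every Lipschitz domain if and only if $(d-1)|1/p-1/2|\le1$. Outside this range we find the exact exponent of the worst-case loss. In particular, Lebesgue constants of Mat\'ern interpolation are bounded on all Lipschitz domains when $d\le3$, but can grow almost like $n^{(d-3)/(2d)}$ on convex domains when $d\ge4$. We deduce minimax uniform rates for regression and stability under bounded corruption.
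\end{abstract}

\section{Introduction}\label{sec:intro}

The mean of a conditioned Gaussian process (GP) is a standard surrogate for an unknown function in spatial statistics, computer experiments and optimization. The smoothness of that function is rarely known, so one needs guarantees that survive a wrong choice of kernel. \citet[Theorem 1]{WBG} give such a guarantee, building on \citet{NWW}. Let $\X\subset\R^d$ be a bounded Lipschitz domain, let the kernel have Sobolev smoothness $\tau$, and let $d/2<\tau_f\le\tau$. Then the interpolant $R_0f$ at points with fill distance $h$ and mesh ratio $\rho$ satisfies
\begin{equation}\label{eq:WBG}
\norm{f-R_0f}_{W^s_q(\X)}\le Ch^{\tau_f-s-d(1/2-1/q)_+}\rho^{\tau-\tau_f}\norm{f}_{W^{\tau_f}_2(\X)}.
\end{equation}

The power of $h$ is optimal over $W^{\tau_f}_2(\X)$, but for $q>2$ the extremal targets are isolated spikes. Many targets, including Mat\'ern sample paths, have their roughness spread evenly. For a H\"older function of order $\tau_f$ the optimal uniform rate is $h^{\tau_f}$. The bound \eqref{eq:WBG} gives $h^{\tau_f-d/2}$, and gives nothing if $\tau_f\le d/2$.

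One would therefore like to replace the index $2$ in \eqref{eq:WBG} by any $p\in[1,\infty]$. For $p=\infty$ this requires bounded Lebesgue constants, which the experiments of \citet{DMS} suggest. On domains with boundary, to our knowledge, boundedness has been proved only for intervals and integer $\tau$ \citep{EVH}.

We settle this question for Mat\'ern kernels. The replacement is valid for every $p$ if $d\le3$ or if the boundary is $C^1$. On general Lipschitz domains it is valid up to a factor $h^{-\alpha_p}$, where
\[
\alpha_p=\Big((d-1)\Big|\frac12-\frac1p\Big|-1\Big)_+ ,
\]
and this exponent cannot be lowered, even for convex domains. These are Theorems \ref{thm:main} and \ref{thm:leb}. Theorems \ref{thm:noise} and \ref{thm:corrupt} give the corresponding bounds for random noise and arbitrary corruption.

Section \ref{sec:background} fixes notation. Section \ref{sec:setting} describes the setting and earlier work. Section \ref{sec:results} states the bounds, Section \ref{sec:bo} applies them to optimization, and Section \ref{sec:conclusions} concludes. The proofs are in the appendices.

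\section{Background on Gaussian Process Means}\label{sec:background}

\subsection{Interpolation and Regression}

Let $k$ be a covariance function, $X=\{x_1,\dots,x_n\}$ a set of distinct points and $y\in\R^n$ a data vector. A centred GP with assumed noise variance $\lambda\ge0$ has conditional mean
\[
R_\lambda y(x)=k_{xX}(k_{XX}+\lambda I)^{-1}y .
\]
We write $f_X=(f(x_i))_{i\le n}$ and $R_\lambda f=R_\lambda f_X$. A prior mean $m$ is covered by applying our results to $f-m$.

\subsection{Sobolev Spaces and Mat\'ern Kernels}

We write $W^s_p$ for the Sobolev space, with the Slobodeckij norm when $s$ is not an integer. In that case $W^s_\infty$ is the H\"older space $C^s$. The Mat\'ern kernel of order $\tau>d/2$ and inverse lengthscale $\kappa>0$ is
\begin{equation}\label{eq:matern}
k(x,x')=(2\pi)^{-d}\int_{\R^d}e^{i\xi\cdot(x-x')}(\kappa^2+|\xi|^2)^{-\tau}\,d\xi .
\end{equation}
Its reproducing kernel Hilbert space (RKHS) is $W^\tau_2(\R^d)$, and its usual smoothness parameter is $\nu=\tau-d/2$. Multiplying $k$ by an amplitude $A$ amounts to replacing $\lambda$ by $\lambda/A$.

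\section{Experimental Setting}\label{sec:setting}

\subsection{The Design and the Model}

For $X\subset\X$ with $n\ge2$, the fill distance, separation radius and mesh ratio are
\[
h=\sup_{x\in\X}\min_i|x-x_i|,\qquad q_X=\tfrac12\min_{i\ne j}|x_i-x_j|,\qquad \rho=h/q_X\ge1 .
\]
A family of designs is \emph{quasi-uniform} if $\rho\le\rho_0$ for a fixed $\rho_0$, and then $h\asymp n^{-1/d}$. The GP mean resolves features down to the \emph{bandwidth}
\[
b=\max\{h,(\lambda h^d)^{1/(2\tau)}\}.
\]
Data are measured by $\norm{y}_{p,h}=h^{d/p}\norm{y}_{\ell^p}$. The $L^p$ \emph{Lebesgue constant} is
\[
\Lambda_p(X)=\sup_{y\ne0}\norm{R_0y}_{L^p(\X)}/\norm{y}_{p,h}.
\]
Thus $\Lambda_\infty(X)$ is the supremum over $\X$ of the sum of the absolute kriging weights.

\subsection{Comparison to Related Literature}

For interpolation with Sobolev kernels at quasi-uniform points, \citet{DMS} proved $L^2$ stability and $\Lambda_\infty=O(\sqrt n)$. \citet{HNW}, developing work of Matveev, proved $\Lambda_\infty=O(1)$ for kernels of integer order on closed manifolds and on $\R^d$. \citet{EVH} did the same on intervals. These boundedness proofs use the locality of the RKHS norm, which fails for fractional $\tau$, for example when $d=2$ and $\nu\in\{1/2,3/2,5/2\}$. A gain of half an order beyond the RKHS is known for surface splines \citep{Johnson,LM}, and is discussed for Sobolev kernels by \citet{KSW}.

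For regression, \citet{WJ} obtained optimal $L^2$ rates under misspecification. \citet{TZ} obtained optimal uniform rates for targets in the RKHS, and the noise term in Theorem \ref{thm:noise} has the order found there. \citet{YBP} proved uniform rates under conditions on the eigenfunctions of the kernel. The closest work is that of \citet{HL}, on H\"older targets and random designs. They prove optimal $W^s_2$ rates for all Sobolev kernels of order $\tau_f+d/2$, and optimal uniform rates for a wavelet kernel. They also show that equivalence of the RKHS with a Sobolev space does not imply the optimal uniform bias. This is why we work with a specific kernel, whereas \eqref{eq:WBG} needs only norm equivalence.

Our results parallel the theory of the polyharmonic equation on Lipschitz domains. There the maximum principle holds for $d\le3$ and fails outside thin cones in higher dimension \citep{PV}, and the exponent $2(d-1)/(d-3)$ governs the $L^p$ Dirichlet problem \citep{Shen}. We do not invoke those theorems, but the use of thin cones comes from that literature. We also borrow the comparison with an exterior Dirichlet problem \citep{Johnson,LM}, translation along a cone \citep{Savare,BN}, and the reduction of decay estimates to a Liouville theorem \citep{AL,RS}. For integer $\tau$ and conical domains, the counterpart of our Liouville theorem is the eigenvalue-free strip of Kozlov and Maz'ya; see \citet{KMR}.

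\section{Convergence Guarantees for Gaussian Process Means}\label{sec:results}

For $p\in[1,\infty]$ put
\begin{equation}\label{eq:exponents}
\alpha_p=\Big((d-1)\Big|\frac12-\frac1p\Big|-1\Big)_+,\qquad
\tau_p=\tau+\frac12-d\Big(\frac12-\frac1p\Big)_+ .
\end{equation}
\emph{If $\partial\X$ is $C^1$, all our upper bounds hold with the better values}
\begin{equation}\label{eq:exponentsC1}
\alpha_p=0,\qquad \tau_p=\tau+\min\{1/2,1/p\}.
\end{equation}
An interval counts as a $C^1$ domain.

\subsection{Convergence Guarantees for Interpolation}

\begin{assumption}[Domain]\label{as:domain}
$\X\subset\R^d$ is bounded, open and connected, with Lipschitz boundary.
\end{assumption}

\begin{assumption}[Kernel]\label{as:kernel}
$k$ is given by \eqref{eq:matern}, with real $\tau>d/2$ and $\kappa\in[\kappa_-,\kappa_+]\subset(0,\infty)$.
\end{assumption}

\begin{assumption}[Target and error norm]\label{as:target}
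$p,q\in[1,\infty]$, $f\in W^{\tau_f}_p(\X)$ with $d/p<\tau_f<\tau_p$, and
\[
0\le s<\min\{\tau_f-d(1/p-1/q)_+,\ \tau-d(1/2-1/q)_+\}.
\]
\end{assumption}

The constants $C$ and $h_0$ below depend only on $\X,\tau,\kappa_\pm,\tau_f,p,q,s$, and on $\rho_0$ when quasi-uniformity is assumed.

\begin{theorem}\label{thm:main}
Suppose Assumptions \ref{as:domain}--\ref{as:target} hold, and let $\omega=\tau-\tau_f+d(1/p-1/2)_+$. For every design with $h\le h_0$,
\[
\norm{f-R_0f}_{W^s_q(\X)}\le C\,h^{\tau_f-s-d(1/p-1/q)_+-\alpha_p}\,\rho^{\omega_+}\norm{f}_{W^{\tau_f}_p(\X)},
\]
where $\rho^{\omega_+}$ is replaced by $1+\log\rho$ if $\omega=0$.
\end{theorem}

For $p=2$ this recovers \eqref{eq:WBG} for Mat\'ern kernels, apart from endpoint cases, and the rate now keeps improving until $\tau_f=\tau+1/2$. For $p=q=\infty$ and $\tau_f<\min\{\tau,\tau_\infty\}$, the exponent of $h$ improves on \eqref{eq:WBG} by $\min\{d,3\}/2$, with the same power of $\rho$. On $C^1$ domains it improves by $d/2$. When $\alpha_p=0$, $s=0$ and the design is quasi-uniform, no method based on $n$ function values has a better rate \citep{NT}.

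The next theorem bounds the Lebesgue constants and shows that the loss $\alpha_p$ does occur.

\begin{theorem}\label{thm:leb}
Suppose Assumption \ref{as:kernel} holds, and let $p\in[1,\infty]$.
\begin{enumerate}
\item[(i)] Under Assumption \ref{as:domain}, quasi-uniform designs with $h\le h_0$ satisfy $\Lambda_p(X)\le Ch^{-\alpha_p}$.
\item[(ii)] Suppose that $\alpha_p$ in \eqref{eq:exponents} is positive, so that $d\ge4$. For every $\epsilon>0$ there are a bounded convex domain $\X$ and quasi-uniform designs with $h\to0$ such that $\Lambda_p(X)\ge h^{-\alpha_p+\epsilon}$. Along these designs, for each $\tau_f>d/p$ there is $c>0$ with
\[
\sup\big\{\norm{f-R_0f}_{L^p(\X)}:\norm{f}_{W^{\tau_f}_p(\X)}\le1\big\}\ge c\,h^{\tau_f-\alpha_p+\epsilon}.
\]
\end{enumerate}
\end{theorem}

We comment on the role of each modelling choice.
\begin{itemize}
\item \emph{Domain:} If $d\le3$ or $\partial\X$ is $C^1$, then $\Lambda_\infty$ is bounded. By density, quasi-uniform interpolants then converge uniformly for every $f\in C(\overline\X)$. If $d\ge4$, one sharp corner can destroy this.
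\item \emph{Experimental design:} The designs in part (ii) are subsets of rotated cubic lattices. Regular spacing alone therefore does not prevent the loss.
\item \emph{Kernel parameters:} The bounds are uniform in $\kappa\in[\kappa_-,\kappa_+]$ and do not involve the amplitude. Both may be estimated from the data. So may $\tau$, within a finite set of values satisfying Assumption \ref{as:target}.
\end{itemize}

The following heuristic explains the threshold $d=3$. The kriging weights at distance about $r$ from the prediction point have $\ell^2$ norm at most about $h/r$. They are concentrated on the $(r/h)^{d-1}$ points next to the boundary, so their $\ell^1$ norm is at most about $(r/h)^{(d-3)/2}$. For $d=3$ a strict improvement is needed to sum over dyadic $r$, and Theorem \ref{thm:liouville} supplies it.

\subsection{Convergence Guarantees for Regression}

We now observe $y=f_X+\varepsilon$. The following condition includes Gaussian noise of variance $\sigma^2$.

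\begin{assumption}[Noise]\label{as:noise}
The $\varepsilon_i$ are independent, and $\mathbb Ee^{t\varepsilon_i}\le e^{\sigma^2t^2/2}$ for all $t\in\R$. The design and the parameters $\tau,\kappa,\lambda$ are deterministic.
\end{assumption}

\begin{theorem}\label{thm:noise}
Suppose Assumptions \ref{as:domain}--\ref{as:noise} hold and $s<\nu$. For quasi-uniform designs with $h\le h_0$, and all $\lambda\ge0$ with $b\le1$,
\[
\mathbb E\norm{f-R_\lambda y}_{W^s_q(\X)}\le Cb^{-s}\Big[b^{\tau_f-d(1/p-1/q)_+-\alpha_p}\norm{f}_{W^{\tau_f}_p(\X)}+\sigma\Big(\frac{l_q}{nb^d}\Big)^{1/2}\Big],
\]
where $l_q=1$ for $q<\infty$ and $l_\infty=\log(e/b)$.
\end{theorem}

Taking $p=\infty$ and $b\asymp(\lambda/n)^{1/(2\tau)}$ gives the following.

\begin{corollary}\label{cor:minimax}
In Theorem \ref{thm:noise}, suppose that $d\le3$ or that $\partial\X$ is $C^1$. Let $f\in W^{\tau_f}_\infty(\X)$, $\tau=\tau_f+d/2$ and $0\le s<\tau_f$, and fix $\sigma>0$. Then
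\[
\mathbb E\norm{f-R_\lambda y}_{W^s_q(\X)}=
\begin{cases}
O\big(n^{-(\tau_f-s)/(2\tau_f+d)}\big)&\text{if }q<\infty\text{ and }\lambda=\sigma^2,\\[2pt]
O\big((\log n/n)^{(\tau_f-s)/(2\tau_f+d)}\big)&\text{if }q=\infty\text{ and }\lambda=\sigma^2\log n.
\end{cases}
\]
\end{corollary}

These are the minimax rates for a H\"older function and its derivatives \citep{Stone}. For the same choice of $\tau$, \citet[Corollary 3]{WBG} obtain $n^{-\tau_f/(2\tau_f+d)+s/d}$, for $q\le2$ and $\tau_f>d/2$.

\subsection{Convergence Guarantees with Misspecified Likelihoods}

The last bound assumes nothing about the corruption.

\begin{theorem}\label{thm:corrupt}
Suppose Assumptions \ref{as:domain}--\ref{as:target} hold. For quasi-uniform designs with $h\le h_0$, all $\lambda\ge0$ with $b\le1$, and all $\varepsilon\in\R^n$,
\[
\norm{f-R_\lambda(f_X+\varepsilon)}_{W^s_q(\X)}\le Cb^{-s-d(1/p-1/q)_+-\alpha_p}\big(b^{\tau_f}\norm{f}_{W^{\tau_f}_p(\X)}+\norm{\varepsilon}_{p,h}\big).
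\]
\end{theorem}

When $\alpha_\infty=0$, corruption changes the GP mean by at most $C\max_i|\varepsilon_i|$ at every point of $\X$. The corresponding term in \citet{WBG} is $C\norm{\varepsilon}_{\ell^2}$, which can be $\sqrt n$ times larger.

\section{Implications for Bayesian Optimization}\label{sec:bo}

\citet{WBG} study strategies that evaluate $f$ on a quasi-uniform set and then return a maximiser $\hat x\in\overline\X$ of $R_0f$. Their regret satisfies $\sup f-f(\hat x)\le2\norm{f-R_0f}_{L^\infty(\X)}$. If $f\in W^{\tau_f}_\infty(\X)$ with $0<\tau_f<\tau_\infty$, Theorem \ref{thm:main} bounds this by $Cn^{-(\tau_f-\alpha_\infty)/d}$. For $d\le3$, or on a $C^1$ domain, the rate for H\"older targets thus improves from $n^{-\tau_f/d+1/2}$ to $n^{-\tau_f/d}$.

\section{Conclusions}\label{sec:conclusions}

We have found the exact range of $p$ for which Mat\'ern interpolation is $L^p$ stable and rate-optimal on all Lipschitz domains, and the worst-case exponent outside that range. Our constants come from a compactness argument and are not explicit. We do not decide whether the loss occurs on the cube $(0,1)^d$ for $d\ge4$. Random designs and other kernel families are also left open.

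\appendix

\section{Preliminary Results}\label{app:prelim}

We write $H^\sigma=W^\sigma_2(\R^d)$, $|v|_\sigma=\norm{|\xi|^\sigma\hat v}_{L^2}$, $B_r=B(0,r)$ and $x=(x',x_d)$. The open $t$-neighbourhoods of $\X$ and of a set $K$ are $\X_t$ and $K_t$. The symbol $\lesssim$ hides constants independent of the design, of $\lambda$ and $\kappa$, and of the scales and functions involved.

\subsection{The Variational Problem}

Let $L=(\kappa^2-\Delta)^\tau$, so that $Lk(\cdot,x)=\delta_x$. We use three kinds of \emph{constraint}, each with a space $V$ and a symmetric form $\E$.
\begin{itemize}
\item For a design with $\lambda>0$, let $V=H^\tau$ and $\E(u,v)=\ip{Lu}{v}+\lambda^{-1}\sum_iu(x_i)v(x_i)$.
\item For a design with $\lambda=0$, let $V=\{v\in H^\tau:v_X=0\}$ and $\E(u,v)=\ip{Lu}{v}$.
\item For a closed set $K$, let $V=V_K$ be the closure of $C_c^\infty(\R^d\setminus K)$ in $H^\tau$, and $\E(u,v)=\ip{Lu}{v}$.
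\end{itemize}
If $K$ is $\overline\X$ or the region on one side of a Lipschitz graph, then $V_K$ consists of all $v\in H^\tau$ vanishing on $K$ \citep[Theorem 3.29]{McLean}.

Write $\E(v)=\E(v,v)$. For $\kappa>0$ and $\mu\in H^{-\tau}$, define $G\mu\in V$ by $\E(G\mu,v)=\ip{\mu}{v}$ for all $v\in V$. The operator $G$ is symmetric. For a design it is the posterior covariance operator, and the normal equations give
\begin{equation}\label{eq:G}
f-R_\lambda f=GLf\quad(f\in H^\tau),\qquad R_\lambda y=G\Big(\lambda^{-1}\sum_iy_i\delta_{x_i}\Big)\quad(\lambda>0).
\end{equation}

We measure a function $u$, and a source $\mu$ attached to it, by
\begin{align*}
A_tu(x)&=t^{-d/2}\norm{u}_{L^2(B(x,t))},& T_tu(x)&=\sum_{j\ge0}2^{-2\tau j}A_{2^jt}u(x),\\
S_tu(x)&=\norm{u(x+t\,\cdot)}_{W^\tau_2(B_1)},& N_t(x)&=T_tu(x)+t^{2\tau}A_{2t}\mu(x).
\end{align*}
Here $N_t(x)=\infty$ if $\mu$ is not square integrable on $B(x,2t)$. Sobolev embedding gives $\sup_{B(x,t)}|u|\lesssim S_tu(x)$. The quantity $T_tu(x)$ changes by a bounded factor if $t$ does, or if $x$ moves by $O(t)$. For $t\le r$,
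\begin{equation}\label{eq:tail}
T_tu\lesssim\sum_{j\ge0:\ \varrho=2^jt\le r}(t/\varrho)^{2\tau}A_\varrho u+(t/r)^{2\tau}T_ru .
\end{equation}

Now allow $0\le\kappa\le\kappa_+$. Away from the origin, the convolution kernel of $L$ vanishes if $\tau$ is an integer, and otherwise equals
\[
\Gamma(-\tau)^{-1}\int_0^\infty(4\pi t)^{-d/2}e^{-\kappa^2t-|x|^2/(4t)}t^{-1-\tau}\,dt .
\]
Cutting the kernel off smoothly at a distance $\varrho\le1$ gives $L=L^0+L^1$. The operator $L^0$ has kernel supported in $B_\varrho$ and a smooth symbol of order $2\tau$. The operator $L^1$ has a smooth kernel, each derivative of which is $O((1+|x|)^{-d-2\tau})$. These bounds are uniform in $\kappa$ and polynomial in $1/\varrho$. In particular, $Lu$ is defined whenever $u\in H^\tau_{\rm loc}$ and $T_1u(0)<\infty$.

We call such a $u$ a \emph{solution with source $\mu$} if, for every $\eta\in C_c^\infty$,
\begin{equation}\label{eq:solution}
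\eta u\in V\quad\text{and}\quad\E(\eta u,v)=\ip{\eta\mu+[L,\eta]u}{v}\quad(v\in V).
\end{equation}
The function $G\mu$ is a solution. A solution for the constraint $K$ with $\kappa=0$ and $\mu=0$ is called \emph{$K$-harmonic}. By density, \eqref{eq:solution} then says that $\eta u\in V_K$ for all $\eta$ and that $(-\Delta)^\tau u=0$ off $K$.

Rescaling preserves solutions. The function $u(x+t\,\cdot)$ is a solution for the rescaled constraint, with parameters $\kappa t$ and $\lambda t^{d-2\tau}$ and source $t^{2\tau}\mu(x+t\,\cdot)$. Energies are multiplied by $t^{2\nu}$, and $b$ becomes $b/t$.

\subsection{Sampling and Energy Estimates}

We use two published inequalities. The first is the sampling inequality of \citet[Theorem 3.2]{ALT}: for $h\le h_0$,
\[
\norm{v}_{L^2(\X)}\lesssim h^\tau\norm{v}_{W^\tau_2(\X)}+h^{d/2}\norm{v_X}_{\ell^2}.
\]
The second is the fractional Bramble--Hilbert lemma \citep{DS}. On a ball of radius $t$, it bounds the $L^2$ distance from $v$ to the polynomials of degree less than $\sigma$ by $Ct^\sigma$ times the $W^\sigma_2$ seminorm on that ball.

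For $t\le1$, cover $\X_t$ with bounded overlap by balls of radius $2t$ centred in $\X$. Each contains a ball of radius $ct$ inside $\X$, and the $L^2$ norms of a polynomial on the two balls are comparable. Hence, for $\sigma>0$,
\begin{equation}\label{eq:poincare}
\norm{v}_{L^2(\X_t)}\lesssim\norm{v}_{L^2(\X)}+t^\sigma|v|_\sigma .
\end{equation}
The same holds for the region below a Lipschitz graph, for all $t>0$. Consequently, for a design, $v\in V$ and $t\ge b$,
\begin{equation}\label{eq:sampling}
\norm{v}_{L^2(\X_t)}\lesssim t^\tau\E(v)^{1/2},\qquad S_tv(x)+T_tv(x)\lesssim t^\nu\E(v)^{1/2}\quad(x\in\X_t).
\end{equation}
For $t\ge1$ the first bound just uses $\kappa\ge\kappa_-$. The extension operator of \citet{Stein} is bounded on both $L^2(\X)$ and $W^\tau_2(\X)$. So each $v\in V$ agrees on $\X$ with some $\tilde v\in H^\tau$ such that
\begin{equation}\label{eq:extension}
b^{-\tau}\norm{\tilde v}_{L^2}+|\tilde v|_\tau\lesssim\E(v)^{1/2}.
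\end{equation}
The bounds \eqref{eq:poincare}--\eqref{eq:extension} keep their constants under rescaling.

\begin{lemma}\label{lem:energy}
Let $u$ be a solution for any constraint, with $0\le\kappa\le\kappa_+$. For fixed $\eta\in C_c^\infty(B_2)$,
\[
\norm{\eta u}_{H^\tau}^2+\E(\eta u)\lesssim A_2u(0)\,N_1(0),\qquad\norm{[L,\eta]u}_{H^{1-\tau}}\lesssim N_1(0),
\]
with constants independent of the constraint. In particular $S_tu\lesssim N_t$ whenever $\kappa t\le\kappa_+$.
\end{lemma}

\begin{proof}
Put $B=A_2u(0)N_1(0)$, and let $\Phi(r)$ be the squared norm of $u$ in the restriction of $H^\tau$ to $B_r$. Given $1\le r<r'\le2$, let $\varrho=(r'-r)/4$. Choose cutoffs $\zeta\in C_c^\infty(B_{r+\varrho})$ and $\tilde\zeta\in C_c^\infty(B_{r'})$, equal to one on $B_r$ and $B_{r+2\varrho}$ respectively. Splitting $L$ at distance $\varrho$ gives
\begin{equation}\label{eq:comm}
[L,\zeta]u=[L^0,\zeta](\tilde\zeta u)+L^1(\zeta u)-\zeta L^1u ,
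\end{equation}
and $[L^0,\zeta]$ has order $2\tau-1$. Testing \eqref{eq:solution} with $\zeta u$ yields
\[
\norm{\zeta u}_{H^\tau}^2+\E(\zeta u)\le C\varrho^{-c}\big(\norm{\tilde\zeta u}_{H^{\tau-1}}\norm{\zeta u}_{H^\tau}+B\big).
\]
By Young's inequality and interpolation between $L^2$ and $H^\tau$, the left side is at most $\frac12\Phi(r')+C\varrho^{-c'}B$. It is also at least $\Phi(r)$. Iterate along radii increasing to $2$, with gaps that form a geometric sequence of ratio close to one. This gives $\Phi(r)\le C_rB$ for each $r<2$. Both claims follow by using the two displays once more, with $\zeta=\eta$ and $\varrho$ small.
\end{proof}

\begin{lemma}\label{lem:compact}
Let $U_j$ be solutions, for varying constraints, with $\kappa_j\to0$ and sources tending to zero in $L^2_{\rm loc}$. Suppose $\limsup_jT_RU_j(0)\le CR^m$ for all $R\ge1$, where $m<2\tau$. Then $\limsup_j\E_j(\eta U_j)<\infty$ for each $\eta\in C_c^\infty$. A subsequence converges to some $U$, locally uniformly and weakly in $H^\tau_{\rm loc}$, and $L_jU_j\to(-\Delta)^\tau U$ as distributions.
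\end{lemma}

\begin{proof}
The energy bound and the convergence of $U_j$ follow from Lemma \ref{lem:energy} and compact embedding. For $\phi\in C_c^\infty$, we have $L_j\phi\to(-\Delta)^\tau\phi$ uniformly and $|L_j\phi|\le C_\phi(1+|x|)^{-d-2\tau}$. The contribution of $|x|>R$ to $\ip{U_j}{L_j\phi}$ is $O(R^{-2\tau}T_RU_j(0))$. Its upper limit in $j$ tends to zero as $R\to\infty$.
\end{proof}

\section{Decay of Solutions Near the Domain}\label{app:decay}

In the lemmas of this appendix, $u=G\mu$ for a design in $\X$ with $h\le h_0$. No separation of the points is needed. We fix $\eta\in C_c^\infty(B_2)$ with $\eta=1$ on $B_1$.

\subsection{Decay in Mean Square}

\begin{lemma}\label{lem:layer}
Let $0<\theta<1/2$. For $x\in\R^d$ and $b\le t\le r\le1$,
\[
r^{-d/2}\norm{u}_{L^2(\X_t\cap B(x,r))}\lesssim(t/r)^{\tau+\theta}N_r(x).
\]
\end{lemma}

\begin{proof}
Rescale so that $x=0$ and $r=1$, and normalise $N_1(0)=1$. Define $L'$ and $\E'$ with $\kappa_+$ in place of the rescaled $\kappa$. Then $\E'\ge\E$, and $\E'$ controls the $H^\tau$ norm. Put $v=\eta u$ and $\iota=\min\{1,\tau\}>1/2$. By Lemma \ref{lem:energy}, $\E'(v,\phi)=\ip{\mu'}{\phi}$ for $\phi\in V$, where
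\[
\mu'=\eta\mu+[L,\eta]u+(L'-L)v,\qquad\norm{\mu'}_{H^{\iota-\tau}}\lesssim1 .
\]
Let $v_0$ be the $\E'$-orthogonal projection of $v$ onto $V_{\overline\X}\subset V$. Then $\norm{v_0}_{H^\tau}\lesssim1$, and $\mu'-L'v_0$ annihilates $V_{\overline\X}$.

We first show that $\norm{v_0}_{H^{\tau+\theta}}\lesssim1$. Take a finite smooth partition of unity on $\R^d$ subordinate to the boundary charts, the interior and the exterior of the original domain. Its derivatives stay bounded under magnification. For each member $\zeta$ there is an open cone of vectors $z$ such that $w=\zeta v_0$ satisfies $w(\cdot-z)\in V_{\overline\X}$ when $|z|\le c$. On $V_{\overline\X}$, the functional $L'w$ equals $\mu''=\zeta\mu'+[L',\zeta]v_0$, which is bounded in $H^{\iota-\tau}$. Since $L'$ is translation invariant, $w_z=w-w(\cdot-z)$ satisfies
\[
\ip{L'w_z}{w_z}=2\ip{L'w}{w_z}=2\ip{\mu''}{w_z}\lesssim|z|^{\iota+\sigma}\norm{w}_{H^{\tau+\sigma}}\qquad(0\le\sigma\le1-\iota).
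\]
Integrating against $|z|^{-d-2\sigma'}$ over the truncated cone bounds $\norm{w}_{H^{\tau+\sigma'}}$ for every $\sigma'<(\iota+\sigma)/2$. If $\tau\ge1$, take $\sigma=0$. If $\tau<1$, then $(\iota+\sigma)/2-\sigma\ge\iota-1/2$, so finitely many repetitions reach $\sigma=1-\iota$. In both cases we obtain every $\sigma'<1/2$.

By \eqref{eq:poincare}, it follows that $\norm{v_0}_{L^2(\X_t)}\lesssim t^{\tau+\theta}$. Now let $e=v-v_0$, and take $\tilde e$ from \eqref{eq:extension}. Since $e-\tilde e\in V_{\overline\X}$,
\[
\E(e)\le\E'(e)=\ip{\mu'-L'v_0}{e}=\ip{\mu'-L'v_0}{\tilde e}\lesssim\norm{\tilde e}_{H^{\tau-\theta}}\lesssim b^\theta\E(e)^{1/2}.
\]
Thus \eqref{eq:sampling} gives $\norm{e}_{L^2(\X_t)}\lesssim t^\tau b^\theta\le t^{\tau+\theta}$.
\end{proof}

\subsection{A Liouville Theorem}

The endpoint $\gamma=1/2$ in the next theorem is what settles dimension three.

\begin{theorem}\label{thm:liouville}
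Let $K=\{x_d\le\varphi(x')\}$ with $\varphi$ Lipschitz. Let $U$ be $K$-harmonic, with $A_RU(0)\le CR^{\nu+\gamma}$ for $R\ge1$. Then $U=0$ in each of the following cases:
\begin{enumerate}
\item[(a)] $d\ge2$ and $\gamma\le1/2$;
\item[(b)] $K$ is a half-space and $\gamma<d/2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume $\varphi(0)=0$, and let $M\ge1$ be a Lipschitz constant for $\varphi$. Here $L=(-\Delta)^\tau$. For $R\ge1$ put $U_R=R^{-\nu-1/2}U(R\,\cdot)$, $v=\eta U_R$ and $\mu=[L,\eta]U_R$. By Lemma \ref{lem:energy},
\begin{equation}\label{eq:v}
\ip{Lv}{\phi}=\ip{\mu}{\phi}\quad(\phi\in V_{K/R}),\qquad\norm{v}_{H^\tau}+\norm{\mu}_{H^{1-\tau}}\lesssim T_1U_R(0).
\end{equation}

\emph{Step 1: translations.} For $t>0$, the function $\phi=v-v(\cdot-te_d)$ lies in $V_{K/R}$. As in the last proof,
\begin{equation}\label{eq:translate}
|v-v(\cdot-te_d)|_\tau^2\lesssim t\,T_1U_R(0)^2 .
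\end{equation}
This $\phi$ vanishes on $K/R$ and equals $v$ on the $ct$-neighbourhood of $K/R$. Apply \eqref{eq:poincare} to it with $ct=\ell/R$, and undo the scaling. For every $\ell>0$ we get
\begin{equation}\label{eq:layerU}
\norm{U}_{L^2(K_\ell\cap B_R)}\lesssim\ell^{\tau+1/2}\,T_1U_R(0).
\end{equation}
In case (a), $T_1U_R(0)$ is bounded. It suffices to show that it tends to zero along a sequence $R\to\infty$, which we do in Steps 2--4.

\emph{Step 2: two Fourier bounds.} Let $P(\xi)=M^{-2}\xi'\cdot\xi'-\xi_d^2$. We claim that, uniformly in $R$,
\begin{equation}\label{eq:fourier}
\sup_{\sigma>0}\ \sigma\int_{|\xi_d|>\sigma}|\xi|^{2\tau}|\hat v|^2\,d\xi\le C,\qquad\int_{P>0}P^{1/2}|\xi|^{2\tau}|\hat v|^2\,d\xi\le C .
\end{equation}
The first bound is the average of \eqref{eq:translate} over $0<t<1/\sigma$.

For the second, consider the tube of points $\xi-i\beta$ with $\xi\in\R^d$ and $\beta_d>|\beta'|/M$. Writing $P(\cdot,\cdot)$ for the bilinear form of $P$, we have
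\[
P(\xi-i\beta)=P(\xi)-P(\beta)-2iP(\xi,\beta),\qquad P(\beta)<0 .
\]
Since $P$ has exactly one negative direction, $P(\xi,\beta)=0$ implies $P(\xi)\ge0$. So $P$ omits $(-\infty,0]$ on the tube, and $\zeta=\sqrt P$ is holomorphic there with positive real part. For $\epsilon>0$, the function $m_\epsilon=\zeta/(1+\epsilon\zeta)$ is bounded and holomorphic on the tube. Its boundary values satisfy $\operatorname{Re}m_\epsilon\ge0$ and $|m_\epsilon(\xi)|\le|\xi|$.

A bounded holomorphic function on a tube over an open convex cone is the Fourier--Laplace transform of a distribution supported in the dual cone \citep[Section 7.4]{Hormander}. Here the dual cone is $\{x_d\ge M|x'|\}$. Hence $\phi=m_\epsilon(D)v\in H^\tau$ vanishes on $K/R$. Using its real part in \eqref{eq:v},
\[
\int\operatorname{Re}m_\epsilon\,|\xi|^{2\tau}|\hat v|^2\,d\xi\lesssim\norm{\mu}_{H^{1-\tau}}\norm{\phi}_{H^{\tau-1}}\le C .
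\]
Fatou's lemma, as $\epsilon\to0$, gives the second bound.

\emph{Step 3: the limit at infinity.} Both expressions in \eqref{eq:fourier} are invariant under $v\mapsto R^{-\nu-1/2}v(R\,\cdot)$. Both are lower semicontinuous under convergence of tempered distributions. So \eqref{eq:fourier} holds for $\eta(\cdot/R)U$, then for $U$, and then for every $U_R$.

By Lemma \ref{lem:compact}, along a sequence $R\to\infty$ we have $U_R\to W$ and $R^{-1}\varphi(R\,\cdot)\to\varphi_\infty$ locally uniformly. The function $W$ vanishes below the graph of $\varphi_\infty$, and $LW$ vanishes above it. The growth bound gives convergence as tempered distributions, so $W$ satisfies \eqref{eq:fourier}. For compact $E\subset\{P>0\}$,
\[
\int_EP^{1/2}|\xi|^{2\tau}|\hat U_R|^2\,d\xi=\int_{E/R}P^{1/2}|\xi|^{2\tau}|\hat U|^2\,d\xi\longrightarrow0 ,
\]
because the last integrand is integrable on $\{P>0\}$. Thus $\hat W$ is supported in $\{|\xi'|\le M|\xi_d|\}$.

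\emph{Step 4: the limit vanishes.} Let $F=\partial_d^J\psi*W$, with $\psi\in C_c^\infty(B_1)$ and an integer $J>\tau+1/2$. Then $F=0$ on $O_-=\{x_d<\varphi_\infty(x')-2M\}$, and $LF=0$ on $O_+=\{x_d>\varphi_\infty(x')+2M\}$. By the support of $\hat W$ and the first bound in \eqref{eq:fourier}, $F$ is a polynomial plus an element of $\bigcap_\sigma H^\sigma$. The polynomial is square integrable on $O_-$, so it is zero. In particular $(1+|\xi|)^\sigma\hat F\in L^1$ for every $\sigma$.

For a multi-index $\beta$ in $d-1$ variables, define $F_\beta$ by $\hat F_\beta=(\xi'/\xi_d)^\beta\hat F$. Each $F_\beta$ is smooth and tends to zero at infinity, and $\partial_dF_{\beta+e_j}=\partial_jF_\beta$. Integrating along downward rays shows by induction that every $F_\beta$ vanishes on $O_-$. Substituting $\xi=(\sigma w,\sigma)$, this says that for $x\in O_-$ and all $\beta$,
\[
\int_{|w|\le M}w^\beta g_w(w\cdot x'+x_d)\,dw=0,\qquad\text{where }g_w(t)=\int_\R e^{it\sigma}\hat F(\sigma w,\sigma)|\sigma|^{d-1}\,d\sigma .
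\]
Apply the Weierstrass theorem at a countable dense set of points $x$. For almost every $w$, the continuous function $g_w$ then vanishes on $\{w\cdot x'+x_d:x\in O_-\}$. So for almost every $w$ with $g_w\not\equiv0$, the function $w\cdot x'+\varphi_\infty(x')$ is bounded above. The same argument for $LF$ and $O_+$ shows that it is bounded below.

At most one $w\in\R^{d-1}$ has both properties. Since $d\ge2$, it follows that $\hat F=0$ almost everywhere. As $\psi$ is arbitrary, $\partial_d^JW=0$. Because $W$ vanishes below a graph, $W=0$. Dominated convergence now gives $T_1U_R(0)\to0$ along the sequence, which proves (a).

\emph{Step 5: half-spaces.} Let $K=\{x_d\le0\}$. Suppose first that $U$ depends only on $x_d$, which covers $d=1$. Then \eqref{eq:layerU} gives $R^{(d-1)/2}\norm{U}_{L^2(0,\ell)}\le C_\ell R^{\gamma-1/2}$ for large $R$, so $U=0$.

If $d\ge2$, then $\tau>1$. By Lemma \ref{lem:energy}, each horizontal difference $U(\cdot+z)-U$ is $K$-harmonic and satisfies the growth bound with $\gamma-1$. If (b) holds for $\gamma-1$, these differences vanish, so $U$ depends only on $x_d$ and is zero. Induction starting from (a) completes the proof.
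\end{proof}

\subsection{Pointwise and $L^p$ Decay}

\begin{lemma}\label{lem:point}
If $d\ge2$, there is $\gamma\in(1/2,1]$ such that, for $x\in\overline\X$ and $b\le t\le r\le1$,
\begin{equation}\label{eq:point}
A_tu(x)\lesssim(t/r)^{\nu+\gamma}N_r(x).
\end{equation}
In any dimension, \eqref{eq:point} holds for each $\gamma\in(0,d/2)$, uniformly for $x$ in a compact subset of $\overline\X$ near which $\partial\X$ is $C^1$.
\end{lemma}

\begin{proof}
Let $\gamma_j=1/2+1/(2j)$ in the first case and $\gamma_j=\gamma$ in the second. Suppose that \eqref{eq:point} fails for every $\gamma_j$, whatever the constant. It then also fails when restricted to $t\ge jb$, because the omitted scales cost only a factor depending on $j$. So there are configurations, indexed by $j$, in which
\[
M_j=\max_{jb_j\le t\le r_j}(r_j/t)^{\nu+\gamma_j}\frac{A_tu_j(x_j)}{N_{r_j}(x_j)}\longrightarrow\infty .
\]
Let $t_j$ attain the maximum. Since $A_tu\le(r/t)^{d/2}A_ru$, we have $r_j/t_j\to\infty$.

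Put $U_j=u_j(x_j+t_j\,\cdot)/A_{t_j}u_j(x_j)$, so that $A_1U_j(0)=1$. Maximality and \eqref{eq:tail} give $T_RU_j(0)\lesssim R^{\nu+\gamma_j}$ for $1\le R\le r_j/t_j$. On $B_{r_j/t_j}$, the source of $U_j$ has $L^2$ norm $O((t_j/r_j)^{\tau-\gamma_j}/M_j)$, which tends to zero. Let $U$ be a limit given by Lemma \ref{lem:compact}.

Along a further subsequence, $(\overline\X-x_j)/t_j$ converges locally to a set $K$. It is either $\R^d$ or, after a rotation, the region below a Lipschitz graph. In the $C^1$ case the graph is a hyperplane. Since $b_j/t_j\to0$, applying \eqref{eq:sampling} to cutoffs of $U_j$ shows that $U=0$ on $K$. Also $(-\Delta)^\tau U=0$ off $K$, and $A_RU(0)\le R^{\nu+\lim\gamma_j}$ for $R\ge1$. Theorem \ref{thm:liouville} gives $U=0$, which contradicts $A_1U(0)=1$.
\end{proof}

With $\theta$ and $\gamma$ as in Lemmas \ref{lem:layer} and \ref{lem:point}, put
\[
a_\infty=\nu+\gamma,\qquad a_2=\tau+\theta,\qquad a_1=\begin{cases}a_2&\text{if }d\le2,\\ a_2+1/2&\text{if }d\ge3.\end{cases}
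\]
Define $a_p$ for other $p$ by piecewise linear interpolation in $1/p$. All these numbers lie in $(0,2\tau)$.

\begin{lemma}\label{lem:local}
For $p\in[1,\infty]$, $x\in\R^d$ and $b\le t\le r\le1$,
\[
r^{-d/p}\norm{S_tu}_{L^p(\X_t\cap B(x,r))}\lesssim(t/r)^{a_p}N_{10r}(x).
\]
\end{lemma}

\begin{proof}
Rescale so that $x=0$, $r=1$ and $N_{10}(0)=1$. Then $N_1\lesssim1$ on $B_{10}$. By Lemma \ref{lem:energy} we may bound $N_t$ in place of $S_tu$. By H\"older's inequality it suffices to treat $p=\infty,2,1$. The source term in $N_t$ contributes $O(t^{2\tau-d/2})$ for $p=\infty$ and $O(t^{2\tau})$ for $p\le2$, and both are admissible. By \eqref{eq:tail}, it remains to show that
\[
\norm{A_\varrho u}_{L^p(\X_t\cap B_1)}\lesssim\varrho^{a_p}\qquad(t\le\varrho\le1).
\]
We may assume $\varrho\le1/2$.

For $p=\infty$, apply Lemma \ref{lem:point} at scale $2\varrho$ at a nearby point of $\X$. For $p=2$, use Lemma \ref{lem:layer} on finitely many unit balls, together with Fubini's theorem. The same argument gives
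\begin{equation}\label{eq:L2}
\norm{u}_{L^2(\X\cap B_4)}\lesssim b^{a_2},\qquad\norm{N_\ell}_{L^2(\X\cap B_2)}\lesssim\ell^{a_2}\quad(b\le\ell\le1).
\end{equation}
For $p=1$ and $d\le2$, use the Cauchy--Schwarz inequality.

Let $p=1$ and $d\ge3$, so that $\tau-\theta>1$. The points of $\X_t\cap B_1$ within $8\varrho$ of $\partial\X$ have measure $O(\varrho)$, and so contribute $O(\varrho^{a_2+1/2})$. Split the remaining points into sets $E^\ell$, $\ell=2\varrho,4\varrho,\ldots\le1$, on which the distance to $\partial\X$ lies in $[4\ell,8\ell)$. For the last set drop the upper restriction. Then $|E^\ell|\lesssim\ell$.

If $z$ is within $\ell/2$ of $E^\ell$, then $B(z,2\ell)\subset\X\cap B_4$. Lemma \ref{lem:energy} at scale $\ell$ and \eqref{eq:sampling} give
\[
A_\ell u(z)^2\lesssim(b/\ell)^{2\tau}A_{2\ell}u(z)\,N_\ell(z).
\]
Integrate over these $z$ and use \eqref{eq:L2}. Since $\varrho\le\ell/2$,
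\[
\norm{A_\varrho u}_{L^2(E^\ell)}^2\lesssim(b/\ell)^{2\tau}b^{a_2}\ell^{a_2}=b^{2a_2}(b/\ell)^{\tau-\theta}.
\]
The sets $E^\ell$ therefore contribute at most $C\sum_\ell\ell^{1/2}b^{a_2}(b/\ell)^{(\tau-\theta)/2}\lesssim b^{a_2+1/2}$ to the $L^1$ norm.
\end{proof}

\section{Proofs of Theorems \ref{thm:main}, \ref{thm:leb}(i), \ref{thm:noise} and \ref{thm:corrupt}}\label{app:upper}

Let $p'$ be the conjugate exponent of $p$. Take $\theta$ close to $1/2$ and, for a $C^1$ domain, take $\gamma$ close to $d/2$. Then
\begin{equation}\label{eq:choice}
a_p>\tau_f,\qquad a_p+a_{p'}>2\tau-\alpha_p .
\end{equation}
The first inequality follows from $\tau_f<\tau_p$. For the second, put $\vartheta=|1-2/p|$. As $\theta\to1/2$, the number $a_p+a_{p'}-2\tau$ tends to
\[
1-\vartheta+\vartheta\Big(\gamma+\frac12-\frac d2\Big)\quad(d\le2),\qquad 1-\vartheta+\vartheta\Big(\gamma+1-\frac d2\Big)\quad(d\ge3).
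\]
This is positive for a $C^1$ domain, and also for $d=2$ since then $\gamma>1/2$. For $d\ge3$ it equals $1-\vartheta(d-1)/2+\vartheta(\gamma-1/2)$, which exceeds $-\alpha_p$ because $\gamma>1/2$.

We work with the norm $\norm{u}_{(p)}=\norm{S_bu}_{L^p(\X_b)}$. Let $Z$ be a maximal $b/4$-separated subset of $\X$, and put $u_z=u(z+b\,\cdot)$. Covering $\X$ by the balls $B(z,b/2)$ gives
\begin{equation}\label{eq:cover}
\begin{aligned}
\norm{u}_{W^s_q(\X)}&\lesssim b^{-s+d/q}\big\|\big(\norm{u_z}_{W^s_q(B_{1/2})}\big)_{z\in Z}\big\|_{\ell^q},\\
b^{d/p}\big\|\big(\norm{u_z}_{W^\tau_2(B_{1/2})}\big)_{z\in Z}\big\|_{\ell^p}&\lesssim\norm{u}_{(p)} .
\end{aligned}
\end{equation}
For fractional $s$, the pairs at distance at least $b/4$ contribute at most $Cb^{\lfloor s\rfloor-s}\norm{u}_{W^{\lfloor s\rfloor}_q(\X)}$ to the seminorm, which is admissible. Sobolev embedding on $B_{1/2}$ now gives, for $s<\tau-d(1/2-1/q)_+$,
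\begin{equation}\label{eq:embed}
\norm{u}_{W^s_q(\X)}\lesssim b^{-s-d(1/p-1/q)_+}\norm{u}_{(p)} .
\end{equation}

\subsection{The Posterior Covariance Operator}

The next proof uses Lemma \ref{lem:local} twice, once at the source and once at the point of evaluation.

\begin{proposition}\label{prop:G}
Let $b\le t\le1$ and $0\le F\in L^p(\X_t)$. Let $\mu=\int_{\X_t}\mu_z\,dz$, where $\mu_z$ is supported in $\overline{B(z,t)}$. Suppose that either
\begin{enumerate}
\item[(i)] $|\mu_z|\le t^{-d-2\tau}F(z)$ pointwise, or
\item[(ii)] $t=b$ and $|\ip{\mu_z}{v}|\le t^{-2\tau}F(z)S_tv(z)$ for all $v\in H^\tau$.
\end{enumerate}
Then $\norm{G\mu}_{(p)}\lesssim t^{-\alpha_p}(b/t)^{a_p}\norm{F}_{L^p}$.
\end{proposition}

\begin{proof}
The inequality in (ii) also holds in case (i), up to a constant. Write $\mu_E=\int_E\mu_z\,dz$. We first show that for $x\in\X_b$, $t\le r\le1$ and $E\subset\X_t\cap B(x,Cr)$,
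\begin{equation}\label{eq:dual}
T_r(G\mu_E)(x)\lesssim(t/r)^{a_{p'}-2\tau}r^{-d/p}\norm{F}_{L^p(E)} .
\end{equation}
Let $R\ge r$, let $\phi$ be supported in $B(x,R)$ with $\norm{\phi}_{L^2}=R^{d/2}$, and put $v=G\phi$. By \eqref{eq:sampling}, $\E(v)^{1/2}\lesssim R^{\tau+d/2}$. For the pair $(v,\phi)$ it follows that $N_{10r}\lesssim r^{2\tau}(R/r)^{\tau+d/2}$ on $B(x,Cr)$. The symmetry of $G$ and Lemma \ref{lem:local} give
\[
R^{-d}|\ip{G\mu_E}{\phi}|\lesssim R^{-d}t^{-2\tau}\norm{F}_{L^p(E)}\norm{S_tv}_{L^{p'}(E)}\lesssim(R/r)^\nu(t/r)^{a_{p'}-2\tau}r^{-d/p}\norm{F}_{L^p(E)} .
\]
The supremum of the left side over $\phi$ is $A_R(G\mu_E)(x)$. Summing over $R=2^jr$ with weights $2^{-2\tau j}$ proves \eqref{eq:dual}.

Take nested grids of cubes with diameters $r=t,2t,4t,\ldots\le1$, keeping the cubes that meet $\X_b$. For a cube $Q$ of diameter $r$, let $\hat Q$ be its parent and put
\[
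Q^*=\{z\in\X_t:\operatorname{dist}(z,Q)\le C_1r\},\qquad C_1=30+2\operatorname{diam}\X .
\]
At the largest scale, $Q^*=\X_t$. For a point $x\in\X_b$, we can therefore write $\mu$ as the term $\mu_{Q^*}$ of the smallest cube containing $x$, plus the terms $\mu_{\hat Q^*\setminus Q^*}$ of the cubes $Q\ni x$ below the largest scale.

Let $E=\hat Q^*\setminus Q^*$. Then $\mu_E$ vanishes within distance $20r$ of $Q$. Lemma \ref{lem:local} and \eqref{eq:dual} give
\begin{equation}\label{eq:block}
\norm{S_bG\mu_E}_{L^p(Q\cap\X_b)}\lesssim(b/r)^{a_p}(t/r)^{a_{p'}-2\tau}\norm{F}_{L^p(E)} .
\end{equation}
The same bound holds for $E=Q^*$ and $r=t$. In case (i), the additional source term in Lemma \ref{lem:local} is controlled by $t^{2\tau}\norm{\mu_E}_{L^\infty}\lesssim t^{-d/p}\norm{F}_{L^p(E)}$. In case (ii), two uses of \eqref{eq:sampling} give $\E(G\mu_E)^{1/2}\lesssim b^{\nu-2\tau}\int_EF$ and then $S_bG\mu_E\lesssim b^{-d}\int_EF$ on $\X_b$.

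At each scale the sets $E$ have bounded overlap. Sum \eqref{eq:block} in $\ell^p$ over cubes, and then sum over scales. By \eqref{eq:choice},
\[
\norm{G\mu}_{(p)}\lesssim(b/t)^{a_p}\sum_r(r/t)^{2\tau-a_p-a_{p'}}\norm{F}_{L^p}\lesssim(b/t)^{a_p}t^{-\alpha_p}\norm{F}_{L^p}.\qedhere
\]
\end{proof}

Fix $\psi\in C_c^\infty(B_{1/4})$ with integral one. At scale $t$, put $\psi_z=t^{-d}\psi((\cdot-z)/t)$ and $\chi_t=\int_{\X_t}\psi_z\,dz$. Then $\chi_t=1$ on $\X$.

\begin{lemma}\label{lem:pieces}
\begin{enumerate}
\item[(a)] If $g\in H^\tau_{\rm loc}$, then $\norm{R_\lambda g}_{(p)}\lesssim b^{-\alpha_p}\norm{g}_{(p)}$.
\item[(b)] If $b\le t\le1$, $g\in L^p(\R^d)$ and $\hat g$ is supported in $|\xi|\le2/t$, then
\[
\norm{\chi_tg-R_\lambda g}_{(p)}\lesssim t^{-\alpha_p}(b/t)^{a_p}\norm{g}_{L^p}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
In case (a), set $t=b$ and $F=S_bg$. In case (b), set $F(z)=\norm{g(z+t\,\cdot)}_{C^J(B_1)}$ for a fixed large integer $J$. Writing $g$ as its convolution with a Schwartz function at scale $t$ shows that $\norm{F}_{L^p}\lesssim\norm{g}_{L^p}$.

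By \eqref{eq:G}, $\chi_tg-R_\lambda g=G\int_{\X_t}L(\psi_zg)\,dz$. Split $L$ at distance $t/4$. By rescaling, the sources $L^0(\psi_zg)$ satisfy hypothesis (ii) of Proposition \ref{prop:G} in case (a) and hypothesis (i) in case (b), up to constants. The other part satisfies
\[
|L^1(\psi_zg)(x)|\lesssim F(z)(t+|x-z|)^{-d-2\tau}.
\]
Cut it into its restrictions to $B(z,t)$ and to the shells $B(z,r)\setminus B(z,r/2)$, $r=2t,4t,\ldots\le1$. Each piece satisfies (i) at its own scale. These pieces contribute at most $C\sum_rr^{-\alpha_p}(b/r)^{a_p}\norm{F}_{L^p(\X_t)}$, and the term $r=t$ dominates the sum.

The part with $|x-z|>1/2$ that remains integrates to a source with $L^2$ norm $O(\norm{F}_{L^p(\X_t)})$. By Lemma \ref{lem:local} with $r=1$, it contributes $O(b^{a_p}\norm{F}_{L^p(\X_t)})$. This proves (b). Part (a) follows as well, because $S_b(\chi_bg)\lesssim S_bg$.
\end{proof}

\subsection{Stability}

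Let $J>\tau$ be an integer and $t\le b$. If $\norm{A_tD^\beta g}_{L^p(\R^d)}\le Ht^{-|\beta|}$ for all $|\beta|\le J$, then
\begin{equation}\label{eq:rough}
\norm{g}_{(p)}\lesssim(b/t)^{\tau+d(1/p-1/2)_+}H .
\end{equation}
Indeed, $\norm{A_bw}_{L^p}\lesssim(b/t)^{d(1/p-1/2)_+}\norm{A_tw}_{L^p}$, by Jensen's inequality for $p\ge2$ and by $\ell^p\subset\ell^2$ for $p<2$. Now interpolate $W^\tau_2(B_1)$ between $L^2(B_1)$ and $W^J_2(B_1)$, and use H\"older's inequality.

The hypothesis holds with $H\lesssim\norm{g}_{L^p}$ if $\hat g$ is supported in $|\xi|\le2/t$. It also holds, with $t=q_X$ and $H\lesssim q_X^{d/p}\norm{y}_{\ell^p}$, for
\begin{equation}\label{eq:bumps}
g_y=\sum_iy_i\,\phi\big((\cdot-x_i)/q_X\big),\qquad\phi\in C_c^\infty(B_1),\quad\phi(0)=1 .
\end{equation}
Since $(g_y)_X=y$, Lemma \ref{lem:pieces}(a) gives
\begin{equation}\label{eq:stabrho}
\norm{R_\lambda y}_{(p)}\lesssim b^{-\alpha_p}(b/q_X)^{\tau+d(1/p-1/2)_+}q_X^{d/p}\norm{y}_{\ell^p}.
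\end{equation}

For quasi-uniform designs we claim that
\begin{equation}\label{eq:stab}
\norm{R_\lambda y}_{(p)}\lesssim b^{-\alpha_p}\norm{y}_{p,h}.
\end{equation}
If $b=h$, this is \eqref{eq:stabrho}. If $b>h$, then $\lambda=b^{2\tau}h^{-d}$. Use \eqref{eq:G} and Proposition \ref{prop:G}(ii) with
\[
\mu_z=\lambda^{-1}\sum_iy_i\psi_z(x_i)\delta_{x_i},\qquad F(z)=C(h/b)^d\sum_{|x_i-z|<b}|y_i| .
\]
The last sum has $O((b/h)^d)$ terms, so $\norm{F}_{L^p}\lesssim\norm{y}_{p,h}$. This proves \eqref{eq:stab}. Together with \eqref{eq:embed}, it proves Theorem \ref{thm:leb}(i).

\subsection{Error Bounds}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:corrupt}]
Normalise $\norm{f}_{W^{\tau_f}_p(\X)}=1$ and extend $f$ to $\R^d$. Take a Littlewood--Paley decomposition $f=\sum_tf_t$ over $t=1,1/2,1/4,\ldots$, with $\hat f_t$ supported in $|\xi|\le2/t$ and $\norm{f_t}_{L^p}\lesssim t^{\tau_f}$. The Bernstein--Nikolskii and Plancherel--P\'olya inequalities \citep[Chapter 1]{Triebel} give
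\[
\norm{f_t}_{W^s_q(\X)}\lesssim t^{\tau_f-s-d(1/p-1/q)_+},\qquad\norm{(f_t)_X}_{\ell^p}\lesssim\min\{t,q_X\}^{-d/p}\,t^{\tau_f}.
\]
On $\X$ we have
\[
f-R_\lambda f=\sum_{t\ge b}(\chi_tf_t-R_\lambda f_t)+\sum_{t<b}f_t-\sum_{t<b}R_\lambda f_t .
\]
By Lemma \ref{lem:pieces}(b) and $a_p>\tau_f$, the first sum has $\norm{\cdot}_{(p)}$ norm $O(b^{\tau_f-\alpha_p})$. The second has $W^s_q(\X)$ norm $O(b^{\tau_f-s-d(1/p-1/q)_+})$. By \eqref{eq:embed}, it remains to bound the third sum in $\norm{\cdot}_{(p)}$.

In Theorem \ref{thm:main}, $b=h$. For $q_X\le t<h$, Lemma \ref{lem:pieces}(a) and \eqref{eq:rough} give
\[
\norm{R_0f_t}_{(p)}\lesssim h^{\tau_f-\alpha_p}(h/t)^\omega .
\]
For $t<q_X$, \eqref{eq:stabrho} gives
\[
\norm{R_0f_t}_{(p)}\lesssim h^{\tau_f-\alpha_p}\rho^\omega(t/q_X)^{\tau_f-d/p}.
\]
Summing the two geometric series gives the stated dependence on $\rho$.

In Theorem \ref{thm:corrupt}, quasi-uniformity gives $\sum_{t<b}\norm{(f_t)_X}_{p,h}\lesssim b^{\tau_f}$. Apply \eqref{eq:stab} to these vectors and to $\varepsilon$.
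\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:noise}]
Theorem \ref{thm:corrupt} bounds $f-R_\lambda f$. Let $u=R_\lambda\varepsilon$. By \eqref{eq:cover} and \eqref{eq:stab} with $p=2$, each map $\varepsilon\mapsto u_z$ has norm $O((h/b)^{d/2})$ from $\ell^2$ to $W^\tau_2(B_{1/2})$.

Choose nonintegers $s'$ and $s''$ with the same integer part and $s<s'<s''<\nu$. Since $W^\tau_2(B_{1/2})\subset C^{s''}(B_{1/2})$, each derivative value and difference quotient in the $C^{s''}$ norm of $u_z$ is sub-Gaussian with parameter $O(\sigma(h/b)^{d/2})$. Fix $m_0<\infty$ such that $W^{s'}_{m_0}(B_{1/2})\subset W^s_q(B_{1/2})$. The $W^{s'}_{m_0}$ norm is an $L^{m_0}$ norm of those variables with respect to a finite measure. Minkowski's inequality therefore gives
\[
\big(\mathbb E\norm{u_z}_{W^s_q(B_{1/2})}^m\big)^{1/m}\lesssim\sqrt m\,\sigma(h/b)^{d/2}\qquad(m\ge m_0).
\]
Insert this in \eqref{eq:cover}, with $m=\max\{m_0,q\}$ if $q<\infty$ and $m=m_0+\log(1/b)$ if $q=\infty$. Since $|Z|\asymp b^{-d}$ and $h^d\asymp1/n$, the theorem follows.
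\end{proof}

\section{Proof of Theorem \ref{thm:leb}(ii)}\label{app:lower}

We construct a smooth target whose interpolation error is large near the tip of a thin cone, but becomes small when the domain is turned about the axis of the cone. Turning it in small steps then forces a large Lebesgue constant. We need one lemma first.

\begin{lemma}\label{lem:generic}
Let $K$ be a closed cone with vertex $0$. For all but countably many $m\in(0,\tau)$, the only $K$-harmonic function with $\sup_{R>0}R^{-m}A_RU(0)<\infty$ is zero.
\end{lemma}

\begin{proof}
Consider the complex $K$-harmonic functions for which $\norm{U}=\sup_{R\ge1}R^{-\tau}A_RU(0)$ is finite. By Lemma \ref{lem:energy} they form a Banach space, whose unit ball is precompact in $L^2(B_1)$. The operator $\mathcal DU=U(\cdot/2)$ satisfies
\[
\norm{\mathcal D^jU}\le2^{-j\tau}\norm{U}+2^{jd/2}A_1U(0).
\]
So $\mathcal D^j$ maps the unit ball into finitely many sets of diameter at most $3\cdot2^{-j\tau}$. The essential spectral radius is the limit of the $j$-th roots of the infimum of such diameters \citep{Nussbaum}, so it is at most $2^{-\tau}$. Hence the spectrum outside this radius is countable.

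For all but countably many $m<\tau$, the operator $2^m\mathcal D$ therefore has no spectrum on the unit circle. By spectral decomposition it has no nonzero bounded two-sided orbit. A function $U$ as in the statement gives the bounded orbit $2^{jm}U(2^{-j}\cdot)$, $j\in\mathbb Z$, and so vanishes.
\end{proof}

Let $D$ be the interior of the convex hull of
\[
\{0\}\cup B(2e_d,1)\cup B(e_1+\tfrac52e_d,\tfrac15),
\]
and let $D^j=\{x:(jx',x_d)\in D\}$. These convex domains have the following properties.
\begin{itemize}
\item In $B_1$, $\overline{D^j}$ coincides with the cone $K^j=\{\sqrt3\,j|x'|\le x_d\}$.
\item The boundary is $C^1$ away from $0$, since every other boundary point lies on a ball contained in the domain.
\item The sets $\overline{D^j}$ contain the segment $I=[0,3e_d]$ and converge to it.
\item Rotation by $\pi$ in the $(x_1,x_2)$-plane moves part of $D^j$ outside $\overline{D^j}$. Indeed, $x_d-2x_1\le2+\sqrt5$ on $D$, while its value at $-e_1+\frac52e_d$ is $9/2$.
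\end{itemize}
Let $0<\epsilon<1/2$. Choose $m\in(\nu+1/2,\nu+1/2+\epsilon)$ for which the conclusion of Lemma \ref{lem:generic} holds for every $K^j$ and for the ray $[0,\infty)e_d$. Note that $m<\tau$. Write $G_K$ for the operator $G$ of a closed set $K$, and put
\[
G_j=G_{\overline{D^j}},\qquad\mathcal M(u)=\sup_{t>0}t^{-m}A_tu(0).
\]

\paragraph{Step 1: the segment.} \emph{There is no $C$ such that $\mathcal M(G_I\mu)\le C\norm{\mu}_{L^2}$ for all $\mu\in L^2(\R^d)$.}

Suppose there is. For small $t>0$, let $I'=I-te_d/2$ and $J=I\cup I'$. If $u=G_I\mu$, then $(1-\eta(\cdot/t))u\in V_J$. Since $G_J\mu$ is the projection of $u$ onto $V_J$, Lemma \ref{lem:energy} gives
\[
0\le\ip{(G_I-G_J)\mu}{\mu}\le\E(\eta(\cdot/t)u)\lesssim t^{-2\nu}N_t(0)^2\lesssim t^{2(m-\nu)}\norm{\mu}_{L^2}^2 .
\]
So $G_I-G_J$ has norm $o(t)$ on $L^2$. A reflection preserves $J$ and exchanges $I$ with $I'$, so $G_I-G_{I'}$ also has norm $o(t)$. By translation invariance, $a\mapsto G_{I+ae_d}$ has zero derivative everywhere and is constant. But $G_IL\phi=\phi$ for every $\phi\in C_c^\infty(\R^d\setminus I)$, whereas every function in the range of $G_{I+4e_d}$ vanishes at $5e_d$. This is a contradiction.

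\paragraph{Step 2: a thin domain.} Let $\mathcal Y_j=\{\mu\in L^2:\mathcal M(G_j\mu)<\infty\}$. We claim that there is $C$ such that, for all large $j$,
\begin{equation}\label{eq:closed}
\mathcal M(G_j\mu)\le C\norm{\mu}_{L^2}\qquad(\mu\in\mathcal Y_j).
\end{equation}
Otherwise, along a sequence $j\to\infty$ there are unit vectors $\mu_j\in\mathcal Y_j$ with $M_j=\mathcal M(G_j\mu_j)\to\infty$. Choose $t_j$ at which at least half of the supremum is attained. Then $t_j\to0$. The functions $U_j=(G_j\mu_j)(t_j\,\cdot)/(M_jt_j^m)$ satisfy $A_1U_j(0)\ge1/2$, and $A_RU_j(0)\le R^m$ for all $R>0$. Their sources have $L^2$ norm $t_j^{2\tau-d/2-m}/M_j\to0$.

Lemma \ref{lem:compact} gives a nonzero limit $U$ with $(-\Delta)^\tau U=0$ off the ray. Each fixed cutoff of $U_j$ eventually lies in the space $V$ of the ray, which is weakly closed. So $U$ is harmonic for the ray, contrary to the choice of $m$. This proves \eqref{eq:closed}.

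Since $\mathcal M$ is lower semicontinuous, \eqref{eq:closed} shows that $\mathcal Y_j$ is a closed subspace. Moreover $G_j\mu\to G_I\mu$ in $H^\tau$, because $V_{\overline{D^j}}\subset V_I$ and each $\phi\in C_c^\infty(\R^d\setminus I)$ eventually lies in $V_{\overline{D^j}}$. By Step 1, we can therefore fix a large $j$ with $\mathcal Y_j\ne L^2$. Put $\X=D^j$ and $K=K^j$, and let $\X^\varphi$ be the rotation of $\X$ by the angle $\varphi$ in the $(x_1,x_2)$-plane. From now on constants may depend on these choices.

Take $g\in L^2$, $g\ne0$, orthogonal to $\mathcal Y_j$. The space $\mathcal Y_j$ contains $L^2(\X)$, and it contains $L\phi$ for all $\phi\in C_c^\infty(\R^d\setminus\overline\X)$. So $g=0$ on $\X$, and $Lg$ is supported in $\overline\X$. Being the convolution of $Lg$ with the Mat\'ern kernel, $g$ is real analytic on the connected set $\R^d\setminus\overline\X$. It therefore does not vanish identically on $\X^\pi\setminus\overline\X$. Hence we can fix
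\[
\mu\in C_c^\infty(\X^\pi\setminus\overline\X)\qquad\text{with}\qquad\mathcal M(G_{\overline\X}\mu)=\infty .
\]

\paragraph{Step 3: lattice designs.} Let $f=L^{-1}\mu$. For a design $Y$, let $R^Y$ denote interpolation on $Y$, and write
\[
R^Yf=\sum_{z\in Y}c^Y_zk(\cdot,z),\qquad u^Y=f-R^Yf .
\]
By \eqref{eq:G}, $u^Y$ is the solution $G\mu$ for that design. For small $\ell>0$ put $X^\varphi=\ell\mathbb Z^d\cap\X^\varphi$. We claim that along a sequence $\ell\to0$ there are points $z\in X^0\cap B_{1/2}$ such that
\begin{equation}\label{eq:large}
\norm{u^{X^0}}_{L^p(\X\cap B_{1/2})}\ge\ell^{m+d/p},\qquad|c_z^{X^0}|\ge\ell^{m+d-2\tau}.
\end{equation}

The functions $u^{X^0}$ are bounded in $H^\tau$. Any weak limit as $\ell\to0$ vanishes on $\X$ and solves the equation outside, so it equals $G_{\overline\X}\mu$. Hence
\[
M_\ell=\max_{t\ge\ell}t^{-m}A_tu^{X^0}(0)\longrightarrow\infty ,
\]
and a maximiser $t_\ell$ tends to zero. The ratio $t_\ell/\ell$ is bounded. Otherwise, rescaling at $t_\ell$ as in Step 2 would give a nonzero $K$-harmonic function with $A_RU(0)\le R^m$ for all $R>0$.

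By Lemma \ref{lem:compact}, a subsequence of $u^{X^0}(\ell\,\cdot)/(M_\ell\ell^m)$ now converges to some $U\ne0$. It vanishes on $\mathbb Z^d\cap\operatorname{int}K$, and $(-\Delta)^\tau U=-\sum_wc_w\delta_w$. The sum runs over the same lattice points, and
\[
c_w=\lim\ell^{2\tau-d-m}c^{X^0}_{\ell w}/M_\ell .
\]
Some $c_w$ is nonzero. Otherwise $U$ would be a polynomial vanishing at all lattice points of an open cone, and hence zero. Near such a $w$, $U$ is not identically zero, since otherwise $(-\Delta)^\tau U$ would be smooth there. As $M_\ell\to\infty$, both bounds in \eqref{eq:large} follow, with $z=\ell w$.

For the design $X^\pi$ the same quantities are much smaller. Testing $Lu^Y=\mu-\sum_xc^Y_x\delta_x$ with a bump of width $\ell$ shows that, for $Y\subset\ell\mathbb Z^d$,
\begin{equation}\label{eq:coef}
|c^Y_x|\lesssim\ell^d+\ell^{d-2\tau}T_\ell u^Y(x).
\end{equation}
Since $\mu$ is supported in $\X^\pi$, \eqref{eq:sampling} gives $\E(u^{X^\pi})^{1/2}\lesssim\ell^\tau$. A second use of \eqref{eq:sampling}, with \eqref{eq:coef}, gives
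\begin{equation}\label{eq:small}
\norm{u^{X^\pi}}_{L^\infty(\X^\pi)}\lesssim\ell^\tau,\qquad|c_z^{X^\pi}|\lesssim\ell^{d-\tau}.
\end{equation}
The coefficient is negligible against \eqref{eq:large}, because $m<\tau$. For $p>2$ the norm is negligible too, because $m+d/p<\tau-\alpha_p-1+1/p+\epsilon<\tau$.

\paragraph{Step 4: turning the domain.} Divide $[0,\pi]$ into $\lceil1/\ell\rceil$ equal steps, and insert between consecutive designs $X^\varphi$ their intersection. This joins $X^0$ to $X^\pi$ by a chain of $O(1/\ell)$ designs. Any two neighbours are nested, say $Y\subset Y'$, and both have fill distance comparable to $\ell$ in a common domain $\X^\varphi$. The set $Y'\setminus Y$ lies within $O(\ell)$ of $\partial\X^\varphi$, so it has $O(\ell^{1-d})$ points. It misses $B_1$, because $K$ is invariant under the rotation.

The boundary is $C^1$ away from $0$. So Lemma \ref{lem:point} with $\gamma=d/2-\epsilon$ and $r=1$, together with Lemma \ref{lem:energy} and \eqref{eq:coef}, gives
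\begin{equation}\label{eq:far}
|u^Y(x)|\lesssim\ell^{\tau-\epsilon},\qquad|c^{Y'}_x|\lesssim\ell^{d-\tau-\epsilon}\qquad(x\in Y'\setminus Y).
\end{equation}
The kernel is isotropic. Hence these constants do not depend on $\varphi$, and a design in $\X^\varphi$ can be rotated to a design in $\X$ with the same Lebesgue constants.

Let $p>2$. By \eqref{eq:large} and \eqref{eq:small}, some pair of neighbours satisfies
\[
\norm{u^Y-u^{Y'}}_{L^p(\X\cap B_{1/2})}\gtrsim\ell^{1+m+d/p}.
\]
Now $u^Y-u^{Y'}=R^{Y'}u^Y$. The data $u^Y$ vanish on $Y$, so \eqref{eq:far} bounds their $\norm{\cdot}_{p,h}$ norm on $Y'$ by $C\ell^{\tau-\epsilon+1/p}$. Therefore
\[
\Lambda_p(Y')\gtrsim\ell^{1+m-\tau+(d-1)/p+\epsilon}\ge\ell^{-\alpha_p+2\epsilon}.
\]

Let $p<2$. Some pair of neighbours satisfies $|c^Y_z-c^{Y'}_z|\gtrsim\ell^{1+m+d-2\tau}$. Let $\chi$ be the interpolant on $Y$ of the data equal to one at $z$ and zero elsewhere. From $R^Yf=R^YR^{Y'}f$ we get
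\[
c^Y_z-c^{Y'}_z=\sum_{x\in Y'\setminus Y}c^{Y'}_x\chi(x).
\]
By \eqref{eq:far} and H\"older's inequality,
\[
\norm{\chi}_{\ell^p(Y'\setminus Y)}\gtrsim\ell^{1+m-\tau+(d-1)/p'+\epsilon}\ge\ell^{-\alpha_p+2\epsilon}.
\]
To pass from point values to an integral, let $h$ be the fill distance of $Y$ and put $m_x=\norm{\chi(x+h\,\cdot)}_{W^\tau_2(B_{1/2})}$. By \eqref{eq:stab}, $\norm{(m_x)}_{\ell^p(Y'\setminus Y)}\lesssim\ell^{-\alpha_p}$. Let $\sigma=\min\{\nu,1\}/2$ and $\varrho=\ell^{3\epsilon/\sigma}$. The embedding into $C^\sigma$ and the cone condition give
\[
|\chi(x)|\lesssim(\varrho h)^{-d/p}\norm{\chi}_{L^p(\X^\varphi\cap B(x,\varrho h))}+\varrho^\sigma m_x .
\]
The last term has $\ell^p$ norm $O(\ell^{-\alpha_p+3\epsilon})$, so it can be absorbed. Hence
\[
\Lambda_p(Y)\ge h^{-d/p}\norm{\chi}_{L^p(\X^\varphi)}\gtrsim\varrho^{d/p}\ell^{-\alpha_p+2\epsilon}.
\]

In both cases $\Lambda_p\gtrsim h^{-\alpha_p+C'\epsilon}$, where $C'$ depends only on $d$ and $\tau$. Renaming $\epsilon$ gives the first claim of Theorem \ref{thm:leb}(ii).

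For the second claim, take $y$ attaining $\Lambda_p(X)$ with $\norm{y}_{p,h}=1$. The function $g_y$ in \eqref{eq:bumps} satisfies $\norm{g_y}_{W^{\tau_f}_p(\X)}\lesssim h^{-\tau_f}$ and $\norm{g_y-R_0g_y}_{L^p(\X)}\ge\Lambda_p(X)-C$. \qed

\end{document}
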